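\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}
\newcommand{\curl}{\operatorname{\mathbf{curl}}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\rK}{\breve K}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\cH}{\mathcal H}
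\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\sa}{\mathsf a}
\newcommand{\tPhi}{\widetilde\Phi}
\newcommand{\tE}{\widetilde{\mathbf E}_h}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\sm}[1]{[\![#1]\!]}

\begin{document}
\title{Numerical integration and the pollution effect for Maxwell edge elements.
Sharp estimates explicit in frequency, mesh size and polynomial degree.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyse edge finite elements of degree $k$ for time-harmonic Maxwell equations when integrals are computed by quadrature and curved elements are approximated. For piecewise analytic media we prove stability and error estimates that are uniform in the frequency $\omega$, the mesh size $h$ and $k$. Rules of degree $2k-1$ retain the pollution error of exact integration, and the fully discrete $hp$-method is free of pollution. We show that every rule of lower degree fails to do so on some shape-regular meshes. For lossless cavities, all resolved resonances are approximated index by index with the doubled order $2k$.
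\end{abstract}

\section{Introduction}
We determine how precise a quadrature rule must be if it is not to worsen the pollution error of edge finite elements (FEs). We consider curved domains with perfectly conducting (PEC) boundary and complex, anisotropic, discontinuous coefficients. The method analysed is the one that is implemented: both the integrals and the geometry are approximated.

The theory of these variational crimes for elliptic problems is classical \cite{CR,Lenoir}. Aylwin and Jerez-Hanckes \cite{AJ1} developed it for Maxwell equations. They confirmed the expectation of Monk \cite[Sec.~8.3]{Monk} that rules of degree $2k-1$ give order $h^k$ on affine meshes, and found conditions for curved meshes that grow with the degree of the geometry. Domain approximation was added in \cite{AJ2}. In these works $\omega$ and $k$ are fixed, and the estimates hold below an unspecified mesh size.

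Frequency-explicit results for Maxwell equations, on the other hand, assume exact integration on exact meshes. Let $\rho$ be the norm of the solution operator, which typically grows at least like $\omega$. For fixed $k$, Chaumont-Frelet, Galkowski and Spence \cite{CGS} proved the relative error bound
\begin{equation}\label{eq:CGS}
C\big((\omega h)^k+\rho\,(\omega h)^{2k}\big),
\end{equation}
whose second term is the pollution error. Melenk and Sauter \cite{MS1,MS2} and Melenk and W\"org\"otter \cite{MW} showed, for transparent and impedance conditions, that pollution disappears if $k\sim\log\omega$ and $\omega h/k$ is small. For the Helmholtz equation, degree-explicit preasymptotic bounds go back to \cite{ZW}, and geometric errors were treated in \cite{CS}. The Strang lemma of \cite{CS} multiplies the operator norm of the crime by $\rho$. For quadrature that norm does not in general decay like $(\omega h)^{2k}$. To our knowledge, it was not known which rules preserve \eqref{eq:CGS}.

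Our main results are Theorems \ref{thm:main}, \ref{thm:eig} and \ref{thm:sharp}. Theorem \ref{thm:main} extends \eqref{eq:CGS} to the fully discrete method with rules of degree $2k-1$, whatever the degree of the geometry. Its constants do not depend on $k$, so it also covers the $hp$-version. Theorem \ref{thm:eig} bounds the relative error of the $j$-th cavity resonance uniformly in $j$, without any spectral gap. Theorem \ref{thm:sharp} shows that no rule of lower degree preserves \eqref{eq:CGS}. In particular, every rule of degree exactly $2k-2$ raises the pollution error to $\omega(\omega h)^{2k-1}$ on suitable meshes. The degree $2k-1$ has a fixed-frequency precedent in the work of Banerjee and Osborn \cite{BO} on scalar eigenvalue problems.

The proofs rest on the observation that the quadrature error has three different sizes, according to whether none, one or both of its arguments are resolved waves. Only the smallest of the three needs to be multiplied by $\rho$. To exploit this we use the idea of Galkowski and Spence \cite{GS,CGS} of stabilising the form by a smoothing term, with a Fourier filter as in \cite{MS2}. We also use the sign-changing test functions of \cite{Buffa}, the interpolation operators of Melenk and Rojik \cite{MR}, and the nested balls of Morrey and Nirenberg \cite{MN}.

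Section \ref{sec:def} fixes notation and the continuous problem. Section \ref{sec:FE} treats the source problem and Section \ref{sec:eig} the resonances. The examples proving necessity are in Section \ref{sec:ex}, and Section \ref{sec:conc} contains final remarks.

\section{Definitions and the Maxwell variational problem}\label{sec:def}
\subsection{Notation and functional spaces}
The domain $\D$ is either a bounded domain in $\mathbb R^3$ with boundary $\Gamma$, or the torus $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Let $\Sigma\supset\Gamma$ be a finite union of disjoint closed analytic surfaces. The components of $\D\setminus\Sigma$ are the subdomains. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for $L^2$ inner products and norms, and $\PP_n$ for scalar or vector polynomials of degree at most $n$, with $\PP_{-1}=\{0\}$. For $\omega>0$ we equip $\cH:=\bm H_0(\curl;\D)$ with
\[
\|\bU\|_\omega^2:=\omega^{-2}\|\curl\bU\|^2+\|\bU\|^2,
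\]
and denote dual norms by $\|\cdot\|_*$.

Let $\cK:=\{\bU\in\cH:\curl\bU=0\}$, and let $\Pi$ be the $L^2$-orthogonal projection onto $\cK^\perp$. We recall from \cite{ABDG} that
\begin{equation}\label{eq:H1}
\|\Pi\bU\|_{H^1(\D)}\le C\|\curl\bU\|\qquad\forall\,\bU\in\cH .
\end{equation}
The multiplicative trace inequality, applied on surfaces parallel to $\Sigma$, gives
\begin{equation}\label{eq:layer}
\|g\|^2_{L^2(\{\dist(\cdot,\Sigma)<r\})}\le Cr\,\|g\|\,\|g\|_{H^1(\D\setminus\Sigma)}\qquad\forall\, r>0.
\end{equation}

\subsection{Variational formulation}
\begin{assumption}[Coefficients]\label{ass:coef}
There are $M,\sigma\ge1$ such that both matrix fields $a\in\{\eps,\mu^{-1}\}$ satisfy, on each subdomain,
\[
\Re(a\xi\cdot\bar\xi)\ge M^{-1}|\xi|^2,\qquad|\partial^\alpha a|\le M\sigma^{|\alpha|}|\alpha|!\qquad\forall\,\xi\in\mathbb C^3,\ \alpha\in\mathbb N_0^3 .
\]
\end{assumption}
The coefficients may depend on $\omega$. Radial perfectly matched layers with piecewise polynomial profile are included (\emph{cf.}~\cite{CGS}). A function is \emph{of class $\sigma$} if $|\partial^\alpha a|\le C(C\sigma)^{|\alpha|}|\alpha|!$ for all $\alpha$. Equivalently, its Taylor series are uniformly bounded on complex balls of radius $c/\sigma$. This class is therefore preserved by products, by bounded inversion and by uniformly analytic changes of variables.

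Dividing $\curl\mu^{-1}\curl\bE-\omega^2\eps\bE=-\imath\omega\mathbf J$ by $\omega^2$ and putting $\bff=-\imath\omega^{-1}\mathbf J$ leads to
\[
\Phi(\bU,\bV):=\omega^{-2}(\mu^{-1}\curl\bU,\curl\bV)-(\eps\bU,\bV),\qquad\bF(\bV):=(\bff,\bV).
\]
\begin{problem}[Continuous problem]\label{prob:cont}
Find $\bE\in\cH$ with $\Phi(\bE,\bV)=\bF(\bV)$ for all $\bV\in\cH$.
\end{problem}
\begin{assumption}[Wellposedness]\label{ass:wp}
Problem \ref{prob:cont} has a unique solution for every $\bF\in\cH'$, and $\|\bE\|_\omega\le\rho\|\bF\|_*$ with $\rho=\rho(\omega)\ge1$.
\end{assumption}

Throughout, $c$ and $C$ are positive constants depending only on $\D$, $\Sigma$, $M$ and the numbers $\Lambda$ and $A$ introduced below. They do not depend on $\omega$, $\sigma$, $\rho$, the mesh or the polynomial degree.

\section{Finite Elements and Consistency Error Estimates at High Frequency}\label{sec:FE}
\subsection{Finite elements}
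The reference element $\rK$ is a regular tetrahedron of unit diameter.
\begin{assumption}[Exact mesh]\label{ass:mesh}
The elements $K=T_K(\rK)$, of diameter $h_K\le h$, form a conforming mesh of $\D$, and each lies in the closure of one subdomain. The maps $T_{K'}^{-1}\circ T_K$ are affine on common faces and edges. The $T_K$ are diffeomorphisms whose Jacobians $\mathbb J_K$ satisfy $\det\mathbb J_K>0$, and
\[
|\mathbb J_K^{-1}|\le Mh_K^{-1},\qquad|\partial^\alpha T_K|\le(Mh_K)^{|\alpha|}|\alpha|!\quad\forall\,|\alpha|\ge1 .
\]
\end{assumption}
Shape-regular refinements of a fixed analytic curved mesh have these properties. Quasi-uniformity is not required. We use the scaled pullbacks
\[
\breve\bU:=h_K^{1/2}\,\mathbb J_K^\top(\bU\circ T_K),\qquad
\breve\bU^c:=(\omega h_K)^{-1}\curl\breve\bU=h_K^{-1/2}\det\mathbb J_K\,\mathbb J_K^{-1}(\omega^{-1}\curl\bU)\circ T_K .
\]
Their $L^2(\rK)$ norms are equivalent to the $L^2(K)$ norms of $\bU$ and $\omega^{-1}\curl\bU$. For $k\ge1$ let $\bm P^c_k:=\PP_{k-1}+\mathbf x\times\PP_{k-1}$ be the N\'ed\'elec space, and let
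\[
\cH_h:=\{\bV\in\cH:\ \breve\bV\in\bm P^c_k\text{ for all }K\},\qquad\cK_h:=\cK\cap\cH_h .
\]

\begin{lemma}[Theorem 2.10 and Remark 2.9 in \cite{MR}]\label{lem:MR}
There are projections $\Pi^c:\bm H^1(\curl;\rK)\to\bm P^c_k$ and $\Pi^d$, the latter onto the Raviart--Thomas space containing $\PP_{k-1}$, with $\curl\Pi^c=\Pi^d\curl$ and
\begin{gather*}
\|\Pi^c\mathbf u\|\le C\|\mathbf u\|_{H^2},\qquad\|\Pi^d\mathbf b\|\le C\|\mathbf b\|_{H^1}\ \text{ if }\div\mathbf b=0,\\
\|\mathbf u-\Pi^c\mathbf u\|\le Ck^{-1}|\mathbf u|_{H^1}\ \text{ if }\mathbf u\in\bm H^1(\rK)\text{ and }\curl\mathbf u\in\PP_{k-1}.
\end{gather*}
Elementwise application of $\Pi^c$ defines an interpolant $I\bU\in\cH_h$ for every $\bU\in\cH$ whose pullbacks lie in $\bm H^1(\curl;\rK)$.
\end{lemma}

The resolution of the discretisation is measured by
\[
\lambda:=\omega+k\sigma,\qquad\tau:=\frac{\lambda h}{k}=\frac{\omega h}{k}+\sigma h .
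\]
With $N:=2k+2$, so that $N\sigma\le4\lambda$, and $A\ge1$, we define
\[
\tn{\bg}_A^2:=\sum_{|\alpha|\le N}(A\lambda)^{-2|\alpha|}\|\partial^\alpha\bg\|^2_{L^2(\D\setminus\Sigma)},\qquad
\sm{\bU}_A:=\tn{\bU}_A+\omega^{-1}\tn{\curl\bU}_A .
\]
An additional subscript restricts these norms to a subset.

\subsection{Numerical integration and main result}
Write $\mathbb J=\mathbb J_K$ and define
\begin{gather*}
\nu_K:=\frac{h_K}{\det\mathbb J}\,\mathbb J^\top(\mu^{-1}\circ T_K)\mathbb J,\qquad
\eps_K:=\frac{\det\mathbb J}{h_K}\,\mathbb J^{-1}(\eps\circ T_K)\mathbb J^{-\top},\qquad
\bff_K:=\frac{\det\mathbb J}{h_K^{1/2}}\,\mathbb J^{-1}(\bff\circ T_K).
\end{gather*}
A change of variables gives
\begin{equation}\label{eq:ref}
\Phi(\bU,\bV)=\sum_K\int_{\rK}\nu_K\breve\bU^c\cdot\overline{\breve\bV^c}-\eps_K\breve\bU\cdot\overline{\breve\bV},\qquad
\bF(\bV)=\sum_K\int_{\rK}\bff_K\cdot\overline{\breve\bV}.
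\end{equation}

\begin{assumption}[Approximate mesh]\label{ass:geo}
The computation uses maps $\widetilde T_K\in C^1(\rK)$ with $\|\widetilde T_K-T_K\|_{W^{1,\infty}(\rK)}\le\delta h_K$. Where $\widetilde T_K(\rK)$ leaves the subdomain of $K$, the coefficients of that subdomain are extended with Lipschitz constant $M\sigma$, and $\bff$ is extended as a Lipschitz function.
\end{assumption}
Interpolating $T_K$ with a fixed degree $\mathfrak K$ gives $\delta=O(h^{\mathfrak K})$. Let $\D_\delta$ be the union of the elements with $\widetilde T_K\ne T_K$. We put $\beta:=\min\{1,\lambda h\}^{1/2}$ if $\D_\delta$ lies within distance $Mh$ of $\Sigma$, and $\beta:=1$ otherwise.

\begin{assumption}[Quadrature]\label{ass:quad}
The rule $Q(\phi)=\sum_lw_l\phi(\bm b_l)$, with $w_l\in\mathbb R$ and $\bm b_l\in\rK$, is exact for constants and satisfies
\[
\sum_l|w_l|\,|p(\bm b_l)|^2\le\Lambda\|p\|^2_{L^2(\rK)}\qquad\forall\,p\in\PP_k .
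\]
We denote by $m$ the largest integer not exceeding $2k-1$ such that $Q$ is exact on $\PP_m$.
\end{assumption}
For fixed $k$, every rule has a finite $\Lambda$, even if it has negative weights. The standard collapsed Gauss--Jacobi rule with $k^3$ points has $m=2k-1$ and $\Lambda=1$ for all $k$. Indeed, in one variable the $k$-point Gauss rule applied to $|p|^2$ merely omits the component of $p\in\PP_k$ along the $k$-th orthogonal polynomial, and the resulting inequality tensorises.

The forms $\tPhi$ and $\widetilde\bF$ on $\cH_h$ are obtained from \eqref{eq:ref} by replacing $\int_{\rK}$ with $Q$, and $T_K$ with $\widetilde T_K$ in $\nu_K$, $\eps_K$ and $\bff_K$. This is the usual assembly on the approximate mesh. Discrete fields are carried to $\D$ by the exact maps.
\begin{problem}[Fully discrete problem]\label{prob:disc}
Find $\tE\in\cH_h$ with $\tPhi(\tE,\bV)=\widetilde\bF(\bV)$ for all $\bV\in\cH_h$.
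\end{problem}
The effect of the approximate mesh on the load is measured by
\[
r_{\bff}:=\delta\,|\D_\delta|^{1/2}\big(\|\bff\|_\infty+h\|\nabla\bff\|_\infty\big),
\]
with suprema taken subdomain by subdomain over the points within distance $\delta h$ of $\D_\delta$. It vanishes for sources supported away from the approximated elements.

\begin{theorem}[Fully discrete error estimate. Main result of Section \ref{sec:FE}]\label{thm:main}
Let the preceding assumptions hold with $m\ge2k-2$, and fix $A\ge1$. There are constants $c$, $C$, $C_0$ with the following property. Put
\begin{equation}\label{eq:eta}
\eta_1:=(C_0\tau)^k+\delta\beta,\qquad\eta_2:=(C_0\tau)^{m+1}+\delta\beta^2,
\end{equation}
and suppose that $\tau+\delta+\rho\,\eta_2\le c$. Then:
\begin{itemize}
\item[(i)] For every $\bG\in\cH_h'$ the equation $\tPhi(\bU_h,\cdot)=\bG$ has a unique solution $\bU_h\in\cH_h$, and $\|\bU_h\|_\omega\le C\rho\|\bG\|_*$.
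\item[(ii)] If $\tn{\bff}_A<\infty$, then
\[
\|\bE-\tE\|_\omega\le C(\eta_1+\rho\,\eta_2)\big(\|\bE\|_\omega+\tn{\bff}_A\big)+C\rho\,r_{\bff}.
\]
\item[(iii)] If $\bF\in\cH'$ is arbitrary and is used in place of $\widetilde\bF$, then
\[
\|\bE-\tE\|_\omega\le C\inf_{\bV\in\cH_h}\|\bE-\bV\|_\omega+C\big(\tau+\delta+\rho\,\eta_1+\rho^2\eta_2\big)\|\bF\|_* .
\]
\end{itemize}
\end{theorem}

To compare with \eqref{eq:CGS}, fix $k$, $\mathfrak K$ and $\sigma$, and let $\omega\ge1$ and $m=2k-1$. Suppose that only elements within distance $Mh$ of $\Sigma$ are approximated, that $r_\bff=0$, and that $\tn{\bff}_A\le C\|\bE\|_\omega$. The relative error is then at most a constant times
\[
(\omega h)^k+\rho\,(\omega h)^{2k}+\omega^{1/2}h^{\mathfrak K+1/2}+\rho\,\omega h^{\mathfrak K+1}.
\]
Letting $k$ grow removes the pollution.

\begin{corollary}[No pollution for the fully discrete $hp$-method]
Let $\sigma$ be fixed, $\rho\le\omega^q$ and $t>0$. Take $k=\lceil(2q+t)\log\omega\rceil$, rules with $m=2k-1$ and bounded $\Lambda$, and a fixed geometric degree $\mathfrak K>2q+t$. Use quasi-uniform meshes with $c'/2\le\omega h/k\le c'$ for a small fixed $c'$. For large $\omega$, Theorem \ref{thm:main} applies with
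\[
\dim\cH_h=O(\omega^3),\qquad\rho\,\eta_1+\rho^2\eta_2=O(\omega^{-t}).
\]
\end{corollary}
\begin{proof}
For large $\omega$ we have $C_0\tau\le e^{-1}$ and $\delta\le\omega^{-2q-t}$, so $\eta_2\le\eta_1\le2\omega^{-2q-t}$. Moreover, $\dim\cH_h=O((k/h)^3)$.
\end{proof}

\subsection{Frequency-explicit regularity}
\begin{lemma}[Changes of variables]\label{lem:chain}
Let $\kappa$ be a diffeomorphism defined on an open set $O$, with $|\partial^\alpha\kappa|\le C^{|\alpha|}|\alpha|!$ for $|\alpha|\ge1$ and $|(D\kappa)^{-1}|\le C$. Let $\kappa(O)$ avoid $\Sigma$, and let $a$ be of class $\sigma$. Then
\[
\|\partial^\alpha(a\,(g\circ\kappa))\|_{L^2(O)}\le C(CA\lambda)^{|\alpha|}\tn{g}_{A,\kappa(O)}\qquad\forall\,|\alpha|\le N .
\]
\end{lemma}
\begin{proof}
Taylor expansion of $g$ gives $\partial^\alpha(g\circ\kappa)=\sum_{|\alpha'|\le|\alpha|}c_{\alpha\alpha'}(\partial^{\alpha'}g)\circ\kappa$, where
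\[
c_{\alpha\alpha'}(x)=\frac1{\alpha'!}\,\partial_y^\alpha\big(\kappa(y)-\kappa(x)\big)^{\alpha'}\Big|_{y=x}.
\]
By Cauchy's estimates, $|c_{\alpha\alpha'}|\le C^{|\alpha|}|\alpha|!/|\alpha'|!\le C^{|\alpha|}(4\lambda)^{|\alpha|-|\alpha'|}$. Since $|\partial^\alpha a|\le C(C\lambda)^{|\alpha|}$ for $|\alpha|\le N$, Leibniz' rule finishes the proof.
\end{proof}

Estimates of the following type underlie \cite{MS1,MS2,MW}. We prove the version we need.

\begin{lemma}[Regularity]\label{lem:reg}
For each $A\ge1$ there is $A'$, with the same dependencies as $C$, such that:
\begin{itemize}
\item[(a)] $\tn{\Pi\bg}_{A'}\le C\tn{\bg}_A$.
\item[(b)] If $\bU\in\cH$ satisfies $\Phi(\bU,\cdot)=(\bg,\cdot)$ or $\Phi(\cdot,\bU)=(\cdot,\bg)$ on $\cH$, then $\sm{\bU}_{A'}\le C(\|\bU\|_\omega+\tn{\bg}_A)$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: reduction to a ball.} The adjoint coefficients also satisfy Assumption \ref{ass:coef}, so in (b) we treat only the first equation. With $\bW:=\omega^{-1}\mu^{-1}\curl\bU$ it reads $\curl\bU=\omega\mu\bW$, $\curl\bW=\omega(\eps\bU+\bg)$. Hence $\bX=(\bU,\bW)$ solves, block by block, a system
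\begin{equation}\label{eq:sys}
\curl\bX=\omega(\mathsf b\bX+\bg_1),\qquad\div(\sa\bX+\bg_2)=0,
\end{equation}
with $\sa=\operatorname{diag}(\eps,\mu)$, $\bg_1=(0,\bg)$ and $\bg_2=(\bg,0)$. In (a), $\bX=\bg-\Pi\bg\in\cK$ solves \eqref{eq:sys} with $\sa=\mathrm{Id}$, $\mathsf b=0$, $\bg_1=0$ and $\bg_2=-\bg$.

Take finitely many analytic charts onto balls, such that the concentric balls of half the radius cover $\overline\D$ and such that $\Sigma$ is either absent or the plane $x_3=0$. Transform $\bX$ as a 1-form, and the brackets in \eqref{eq:sys} as 2-forms. The system keeps its form, with coefficients of class $\sigma$ and $\Re\sa\ge c$.

In a chart at $\Gamma$ we reflect with $\mathsf J=\operatorname{diag}(1,1,-1)$. The fields $\bU$ and $\bg$, and $\bX$ in case (a), are extended by the rule $-\mathsf J\bU(\mathsf Jx)$. The field $\bW$ is extended by $\mathsf J\bW(\mathsf Jx)$, and the $3\times3$ coefficient blocks by the rule $\mathsf J\eps(\mathsf Jx)\mathsf J$. Because of the PEC condition, \eqref{eq:sys} then holds across the plane.

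Dilate by a large fixed multiple of $A\lambda$ and normalise. By Lemma \ref{lem:chain}, we may assume that the ball $B_0$ has radius at least $2N$, that the factor $\omega$ in \eqref{eq:sys} is at most $1$, and that on both half balls
\[
\|\bX\|\le1,\qquad\|\partial^\alpha\bg_i\|\le1,\qquad|\partial^\alpha\sa|+|\partial^\alpha\mathsf b|\le CN^{-|\alpha|}|\alpha|!\qquad\forall\,|\alpha|\le N .
\]
As $\binom ji i!\le N^i$ for $j\le N$, Leibniz' rule gives, for $\sa$ and likewise for $\mathsf b$,
\begin{equation}\label{eq:leib}
\|\partial^\alpha(\sa\bX)-\sa\,\partial^\alpha\bX\|\le C\sum_{i=1}^{|\alpha|}\ \max_{\alpha'\le\alpha,\ |\alpha'|=|\alpha|-i}\|\partial^{\alpha'}\bX\| .
\end{equation}

\emph{Step 2: tangential derivatives.} Let $B_j$ be concentric with $B_0$, with radius smaller by $j$, and let $\nabla'=(\partial_1,\partial_2)$. If $\div(\sa\bY+\bG)=0$ in $B_j$, then
\begin{equation}\label{eq:base}
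\|\nabla'\bY\|_{B_{j+1}}\le C\big(\|\bY\|+\|\curl\bY\|+\|\bG\|+\|\nabla'\bG\|\big)_{B_j}.
\end{equation}
To see this, take a cutoff $\chi$ supported in $B_j$ and equal to $1$ on $B_{j+1}$, and blend $\sa$ with the identity outside its support. The Helmholtz decomposition in $\mathbb R^3$ gives $\chi\bY=\bY_0+\nabla\varphi$ with $\|\bY_0\|_{H^1}+\|\nabla\varphi\|\le C(\|\bY\|+\|\curl\bY\|)$. Moreover,
\[
\div(\sa\nabla\varphi)=\nabla\chi\cdot(\sa\bY+\bG)-\div(\sa\bY_0+\chi\bG).
\]
Since $\nabla'\sa$ is bounded, tangential difference quotients in this coercive equation yield \eqref{eq:base}.

We claim that $\|\partial^\alpha\bX\|_{B_j}\le S^j$ for $\alpha_3=0$ and $|\alpha|=j\le N$, if $S\ge2$ is a large enough constant. Suppose this holds up to order $j<N$. Apply \eqref{eq:base} to $\bY=\partial^\alpha\bX$ and $\bG=\partial^\alpha(\sa\bX+\bg_2)-\sa\bY$. By \eqref{eq:sys} and \eqref{eq:leib}, the right-hand side is at most $CS^j$ with $C$ independent of $S$. This is at most $S^{j+1}$.

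\emph{Step 3: normal derivatives.} On each half of $B_N$ we prove $\|\partial^\alpha\bX\|\le S^{|\alpha|}\Theta^{\alpha_3}$ by induction on $|\alpha|$ and then on $\alpha_3$. Let $\alpha=\alpha'+e_3$. In each block,
\[
\partial_3X_1=\partial_1X_3+(\curl\bX)_2,\qquad\partial_3X_2=\partial_2X_3-(\curl\bX)_1 .
\]
Thus $\partial^\alpha X_1$ and $\partial^\alpha X_2$ are bounded by $CS^{|\alpha|}\Theta^{\alpha_3-1}$. Next apply $\partial^{\alpha'}$ to the divergence equation and solve for $\sa_{33}\partial^\alpha X_3$, noting that $|\sa_{33}|\ge c$. With \eqref{eq:leib} we obtain
\[
\|\partial^\alpha\bX\|\le CS^{|\alpha|}\Theta^{\alpha_3-1}+CS^{|\alpha|-1}\Theta^{\alpha_3}.
\]
This closes the induction if $S$ and $\Theta$ are large constants.

Undoing the dilation and the charts with Lemma \ref{lem:chain}, we bound $\|\partial^\alpha\bX\|$ by $C(CA\lambda)^{|\alpha|}$ times the norm of the data. The same holds for $\omega^{-1}\curl\bU=\mu\bW$. Summing over $\alpha$ with $A'$ large gives both claims.
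\end{proof}

\subsection{Consistency error estimates}
On $\cH_h$ we define
\[
d:=\Phi-\tPhi,\qquad e_\bff(\bV):=\bF(\bV)-\sum_KQ\big(\bff_K\cdot\overline{\breve\bV}\big).
\]
The functional $e_\bff$ is the load error on the exact mesh.

\begin{lemma}[Three sizes of the consistency error]\label{lem:cons}
Let $\tau+\delta\le c$ and $s:=\min\{k,\max\{0,m-k+2\}\}$. For $\bU,\bW\in\cH$ and $\bV,\bV'\in\cH_h$,
\begin{align}
\|\bU-I\bU\|_\omega&\le C^k\tau^k\sm{\bU}_A,\label{eq:c0}\\
|d(\bV,\bV')|&\le C(\tau+\delta)\|\bV\|_\omega\|\bV'\|_\omega\qquad\text{if }m\ge2k-2,\label{eq:c1}\\
|d(I\bU,\bV)|+|d(\bV,I\bU)|&\le(C^k\tau^s+C\delta\beta)\sm{\bU}_A\|\bV\|_\omega,\label{eq:c2}\\
|d(I\bU,I\bW)|&\le(C^k\tau^{m+1}+C\delta\beta^2)\sm{\bU}_A\sm{\bW}_A .\label{eq:c3}
\end{align}
Moreover, $|e_\bff(\bV)|\le C^k\tau^s\tn{\bff}_A\|\bV\|_\omega$, $|e_\bff(I\bW)|\le C^k\tau^{m+1}\tn{\bff}_A\sm{\bW}_A$, and $\|\bF-e_\bff-\widetilde\bF\|_*\le Cr_\bff$.
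\end{lemma}
\begin{proof}
We work on $\rK$ and sum over the elements by the Cauchy--Schwarz inequality. Put $\cE:=\int_{\rK}-\,Q$ and $\dist_n(g):=\inf_{p\in\PP_{n-1}}\|g-p\|_\infty$. For continuous $g$ and $p,q\in\PP_k$, Assumption \ref{ass:quad} gives
\begin{equation}\label{eq:E}
|\cE(g)|\le C\dist_{m+1}(g),\qquad|\cE(gp)|\le C\|g\|_\infty\|p\|,\qquad|\cE(gpq)|\le C\|g\|_\infty\|p\|\|q\| .
\end{equation}

\emph{Step 1: the top degree of a discrete field is small.} We claim that
\begin{equation}\label{eq:top}
\breve\bV=\mathbf p+\mathbf r,\qquad\mathbf p\in\PP_{k-1},\qquad\|\mathbf r\|\le Ck^{-1}\|\curl\breve\bV\|\le C\tau\|\breve\bV^c\| .
\end{equation}
Choose $\mathbf w\in\bm H^1(\rK)$ with $\curl\mathbf w=\curl\breve\bV$ and $\|\mathbf w\|_{H^1}\le C\|\curl\breve\bV\|$, as in \cite{ABDG}. The field $\breve\bV-\Pi^c\mathbf w$ is a curl-free element of $\bm P^c_k$, so it lies in $\PP_{k-1}$. Both $\|\Pi^c\mathbf w-\mathbf w\|$ and the $L^2$ distance of $\mathbf w$ from $\PP_{k-1}$ are at most $Ck^{-1}\|\mathbf w\|_{H^1}$. This proves \eqref{eq:top}.

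\emph{Step 2: resolved functions.} Say that $g$ has \emph{size} $G$ if $\dist_n(g)\le C^k\tau^nG$ for $0\le n\le2k$. The matrices $\eps_K$ and $\nu_K$ have size $1$, since their derivatives are bounded by $C(C\sigma h)^{|\alpha|}|\alpha|!$.

Apply Lemma \ref{lem:chain} to $\kappa(x)=T_K(x/h_K)$ and use Sobolev's embedding. With $G=\sm{\bU}_{A,K}$ and $t=CAk\tau\le k$, this gives
\[
\|\partial^\alpha\breve\bU\|_\infty+\|\partial^\alpha\breve\bU^c\|_\infty\le C(1+t)^2t^{|\alpha|}G\qquad\forall\,|\alpha|\le2k .
\]
As $t^n/n!\le e^k(C\tau)^n$, Taylor's formula shows that $\breve\bU$ and $\breve\bU^c$ have size $G$. In the same way, $\bff_K$ has size $\tn{\bff}_{A,K}$.

Taylor's formula also shows that $\breve\bU$ and $\breve\bU^c$ differ from their Taylor polynomials of degree $k-1$ by at most $C^k\tau^kG$ in $W^{2,\infty}$. The Taylor polynomial of $\breve\bU^c$ is divergence-free. Lemma \ref{lem:MR} and the inverse inequality $\|p\|_\infty\le Ck^3\|p\|$ on $\PP_k$ now yield
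\begin{equation}\label{eq:sup}
\|\breve\bU-\Pi^c\breve\bU\|_\infty+\|\breve\bU^c-\Pi^d\breve\bU^c\|_\infty\le C^k\tau^kG .
\end{equation}
This proves \eqref{eq:c0}. It also shows that $\Pi^c\breve\bU$ and $\Pi^d\breve\bU^c$ have size $G$, because their $\dist_n$ vanishes for $n>k$.

Finally, sizes multiply. Let $g,g'$ have sizes $G,G'$, and let $p_i\in\PP_{i-1}$ be best approximations of $g$, with $p_0=0$. Write
\[
gg'=(g-p_n)g'+\sum_{i<n}(p_{i+1}-p_i)g',
\]
and approximate $g'$ from $\PP_{n-i-1}$ in the $i$-th term. This gives $\dist_n(gg')\le C^k\tau^nGG'$.

\emph{Step 3: quadrature on the exact mesh.} Let first $\delta=0$. Step 2 and the first bound in \eqref{eq:E} give \eqref{eq:c3} and the estimate for $e_\bff(I\bW)$.

Next let $\bg$ have size $G$, and interpret negative indices of $\dist$ as zero. For $\mathbf p\in\PP_{k-1}$ and $\mathbf r\in\PP_k$, exactness on $\PP_m$ and \eqref{eq:E} give
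\[
|\cE(\bg\cdot\mathbf p)|\le C\dist_{m-k+2}(\bg)\|\mathbf p\|,\qquad|\cE(\bg\cdot\mathbf r)|\le C\dist_{m-k+1}(\bg)\|\mathbf r\| .
\]
Together with \eqref{eq:top} and $\breve\bV^c\in\PP_{k-1}$, this proves \eqref{eq:c2} and the estimate for $e_\bff(\bV)$.

For \eqref{eq:c1}, replace $\eps_K$ and $\nu_K$ by their values at one point. By \eqref{eq:E} this costs a factor $C\sigma h$. The curl term is then integrated exactly, and so is the product of the two parts $\mathbf p$ from \eqref{eq:top}. Each remaining term contains a factor $\mathbf r$, and hence a factor $\tau$.

\emph{Step 4: approximate geometry.} Replacing $T_K$ by $\widetilde T_K$ changes $\eps_K$ and $\nu_K$ by at most $C\delta$ pointwise, and only in $\D_\delta$. By Assumption \ref{ass:quad}, this adds at most $C\delta\|\bV\|_{\omega,\D_\delta}\|\bV'\|_{\omega,\D_\delta}$ to $|d(\bV,\bV')|$. From \eqref{eq:layer}, \eqref{eq:c0} and $\tau\le\beta$ we have $\|I\bU\|_{\omega,\D_\delta}\le C\beta\sm{\bU}_A$. This gives the terms containing $\delta$. The change in $\bff_K$ is at most $C\delta h_K^{3/2}(\|\bff\|_\infty+h\|\nabla\bff\|_\infty)$, which gives the last claim.
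\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $R\ge1$, let $B\bU$ be obtained by extending $\Pi\bU$ by zero and discarding all Fourier modes with $|\xi|>R\omega$. Then $B$ is a contraction from $\bm L^2(\D)$ to $Y:=\bm L^2(\mathbb R^3)$, and it vanishes on $\cK$. On the torus no extension is needed and $Y:=\bm L^2(\mathbb T^3)$. For $\gamma>0$ put
\[
\Phi^\sharp:=\Phi+\gamma(B\,\cdot,B\,\cdot),\qquad\tPhi^\sharp:=\tPhi+\gamma(B\,\cdot,B\,\cdot).
\]

\begin{lemma}[Stabilised forms]\label{lem:T}
There are constants $R$ and $\gamma$ such that
\[
\Re\Phi^\sharp(\bU,\bU_1-\bU_0)\ge c\|\bU\|_\omega^2\qquad\forall\,\bU\in\cH,
\]
where $\bU=\bU_0+\bU_1$ is the $L^2$-orthogonal decomposition with $\bU_0\in\cK$. If $m\ge2k-2$ and $\tau+\delta\le c$, the same holds for $\tPhi^\sharp$ on $\cH_h$, with $\cK_h$ in place of $\cK$.
\end{lemma}
\begin{proof}
For either decomposition, Assumption \ref{ass:coef} and Young's inequality give
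\begin{equation}\label{eq:gard}
\Re\Phi^\sharp(\bU,\bU_1-\bU_0)\ge c\|\bU\|_\omega^2-C\|\bU_1\|^2+\gamma\|B\bU\|^2 .
\end{equation}
Let $\mathbf w=\Pi\bU$, $r=R\omega$ and $\chi=\min\{1,r\dist(\cdot,\Gamma)\}$, with $\chi=1$ on the torus. The discarded Fourier modes of $\mathbf w$ have norm at most $r^{-1}\|\nabla(\chi\mathbf w)\|+\|(1-\chi)\mathbf w\|$. By \eqref{eq:layer},
\[
\|\mathbf w\|^2\le\|B\bU\|^2+Cr^{-2}\|\mathbf w\|_{H^1}^2+Cr^{-1}\|\mathbf w\|\|\mathbf w\|_{H^1}.
\]
With \eqref{eq:H1}, this implies $\|\mathbf w\|^2\le2\|B\bU\|^2+CR^{-2}\|\bU\|_\omega^2$.

In the continuous case $\bU_1=\mathbf w$. In the discrete case $\bU-I\mathbf w\in\cK_h$, so Lemma \ref{lem:MR} and \eqref{eq:H1} give
\[
\|\bU_1\|\le\|I\mathbf w\|\le\|\mathbf w\|+Ck^{-1}h\|\mathbf w\|_{H^1}\le\|\mathbf w\|+C\tau\|\bU\|_\omega .
\]
Insert these bounds in \eqref{eq:gard} and take $R$ and $\gamma$ large. Finally, pass from $\Phi^\sharp$ to $\tPhi^\sharp$ by \eqref{eq:c1}.
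\end{proof}

The map $\bU\mapsto\bU_1-\bU_0$ is an isometric involution. Hence $\Phi^\sharp$ and $\tPhi^\sharp$ have uniformly bounded solution operators $\cG$ and $\cG_h$, even without Assumption \ref{ass:wp}.

For $y\in Y$, the field $B^*y$ is $\Pi$ applied to a band-limited function. By Lemma \ref{lem:reg}(a), $\tn{B^*y}_{A_1}\le C\|y\|$ for a constant $A_1$. The field $\bU=\cG B^*y$ satisfies $\Phi(\bU,\cdot)=(B^*(y-\gamma B\bU),\cdot)$ and $\|\bU\|_\omega\le C\|y\|$, and similarly for the adjoint. Lemma \ref{lem:reg}(b) thus provides a constant $A_2\ge A$ such that, with $\sm{\cdot}:=\sm{\cdot}_{A_2}$,
\begin{equation}\label{eq:smooth}
\sm{\cG B^*y}+\sm{\cG^*B^*y}\le C\|y\|,\qquad\sm{\bE}\le C\big(\|\bE\|_\omega+\tn{\bff}_A\big).
\end{equation}
We use Lemma \ref{lem:cons} with $A_2$, where now $s=k$. We choose $C_0$ so that $C^k\tau^k\le(C_0\tau)^k$ and $C^k\tau^{m+1}\le(C_0\tau)^{m+1}$ there, and we assume $C_0\tau\le1$. Then $\eta_1^2\le2\eta_2$.

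\begin{lemma}[Strang's lemma with doubled order]\label{lem:strang}
Let $m\ge2k-2$ and $\tau+\delta\le c$. Given $\bU\in\cH$ and $\bff$, put $X:=\sm{\bU}+\tn{\bff}_A$, and define $\bU_h\in\cH_h$ by $\tPhi^\sharp(\bU_h,\cdot)=\Phi^\sharp(\bU,\cdot)-e_\bff$. Then
\begin{gather}
\|\bU-\bU_h\|_\omega\le C\eta_1X,\qquad\|B(\bU-\bU_h)\|\le C\eta_2X,\label{eq:s1}\\
\big|\Phi^\sharp(\bU-\bU_h,\bW)+d(I\bU,I\bW)-e_\bff(I\bW)\big|\le C\eta_1^2X\sm{\bW}\qquad\forall\,\bW\in\cH.\label{eq:s2}
\end{gather}
The same holds for the adjoint forms.
\end{lemma}
\begin{proof}
For $\bV\in\cH_h$,
\[
\tPhi^\sharp(\bU_h-I\bU,\bV)=\Phi^\sharp(\bU-I\bU,\bV)+d(I\bU,\bV)-e_\bff(\bV).
\]
Lemmas \ref{lem:cons} and \ref{lem:T} give $\|\bU_h-I\bU\|_\omega\le C\eta_1X$, and so the first bound in \eqref{eq:s1}. Next,
\[
\Phi^\sharp(\bU-\bU_h,\bW)=\Phi^\sharp(\bU-\bU_h,\bW-I\bW)+e_\bff(I\bW)-d(I\bU,I\bW)-d(\bU_h-I\bU,I\bW).
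\]
By \eqref{eq:c0} and \eqref{eq:c2}, the first and last terms on the right are at most $C\eta_1^2X\sm{\bW}$. This is \eqref{eq:s2}. For $\bW=\cG^*B^*y$, the left-hand side equals $(B(\bU-\bU_h),y)$. Then \eqref{eq:c3}, the bound on $e_\bff(I\bW)$ and \eqref{eq:smooth} give the second bound in \eqref{eq:s1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $\cT:=B\cG B^*$ and $\cT_h:=B\cG_hB^*$. Lemma \ref{lem:strang} with $\bU=\cG B^*y$ and $\bff=0$ gives
\begin{equation}\label{eq:TT}
\|\cT-\cT_h\|\le C\eta_2 .
\end{equation}
Let $\mathcal S$ be the solution operator of $\Phi$. The identity $\mathcal S-\cG=\gamma\,\cG B^*B\mathcal S=\gamma\,\mathcal SB^*B\cG$ shows that
\[
(1-\gamma\cT)^{-1}=1+\gamma B\mathcal SB^*,
\]
which has norm at most $1+\gamma\rho$. If $\rho\,\eta_2\le c$, a Neumann series gives $\|(1-\gamma\cT_h)^{-1}\|\le C\rho$. The equation $\tPhi(\bU_h,\cdot)=\bG$ is then solved by
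\[
\bU_h=\cG_h\bG+\gamma\,\cG_hB^*(1-\gamma\cT_h)^{-1}B\cG_h\bG .
\]
Uniqueness follows because $\cH_h$ has finite dimension.

(ii) Let $\bU_h$ be given by Lemma \ref{lem:strang} with $\bU=\bE$. Then
\begin{equation}\label{eq:diff}
\tPhi(\tE-\bU_h,\bV)=\gamma\big(B(\bU_h-\bE),B\bV\big)+(\widetilde\bF-\bF+e_\bff)(\bV).
\end{equation}
By (i), $\|\tE-\bU_h\|_\omega\le C\rho\,(\|B(\bE-\bU_h)\|+r_\bff)$. The claim follows from \eqref{eq:s1} and \eqref{eq:smooth}.

(iii) Split $\bE=\cG\bF+\bE''$, where $\bE''=\gamma\,\cG B^*B\bE$ satisfies $\sm{\bE''}\le C\rho\|\bF\|_*$. Put $\bU_h:=\cG_h\bF+\gamma\,\cG_hB^*B\bE$. The first Strang lemma and \eqref{eq:c1} give
\[
\|(\cG-\cG_h)\bF\|_\omega\le C\inf_{\bV\in\cH_h}\|\cG\bF-\bV\|_\omega+C(\tau+\delta)\|\bF\|_* .
\]
Applying \eqref{eq:c0} and \eqref{eq:s1} to $\bE''$, we obtain
\[
\|\bE-\bU_h\|_\omega\le C\inf_{\bV\in\cH_h}\|\bE-\bV\|_\omega+C(\tau+\delta+\rho\,\eta_1)\|\bF\|_* .
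\]
The adjoint form of \eqref{eq:s1} yields $\|B(\cG-\cG_h)\bF\|\le C\eta_1\|\bF\|_*$ by duality. With \eqref{eq:TT}, this gives $\|B(\bE-\bU_h)\|\le C(\eta_1+\rho\,\eta_2)\|\bF\|_*$. Identity \eqref{eq:diff} holds without its last term, and (i) completes the proof.
\end{proof}

\section{Error Estimates for Cavity Resonances}\label{sec:eig}
Let $\eps$, $\mu$ and their extensions be real, symmetric and independent of $\omega$. Let $0<\omega_1\le\omega_2\le\dots$ be the frequencies at which $\Phi$ is singular, repeated according to multiplicity. Let $0<\widetilde\omega_1\le\widetilde\omega_2\le\dots$ be those at which $\tPhi$ is singular. Assumption \ref{ass:wp} is not used here, and the discrete mass matrix need not be positive definite.

\begin{theorem}[Index-uniform estimate. Main result of Section \ref{sec:eig}]\label{thm:eig}
Let $m\ge2k-2$. There are constants $c$, $C$, $C_0$ such that, for every index $j$ with $\tau_j+\delta\le c$, where $\tau_j:=\omega_jh/k+\sigma h$, the frequency $\widetilde\omega_j$ exists and
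\[
\frac{|\widetilde\omega_j-\omega_j|}{\omega_j}\le C\big((C_0\tau_j)^{m+1}+\delta\beta_j^2\big).
\]
Here $\beta_j$ is the value of $\beta$ at $\omega=\omega_j$.
\end{theorem}
By Weyl's law, on fine quasi-uniform meshes the theorem covers a fixed fraction of $\dim\cH_h$. Since the two spectra are matched by index, there are no spurious resonances in this range. For fixed $j$, $k$ and $\mathfrak K$, with $m=2k-1$ and approximated elements only next to $\Sigma$, the error is $O(h^{2k}+h^{\mathfrak K+1})$.

\begin{proof}
We compare counting functions by the Birman--Schwinger principle. Fix $\omega\le2\omega_j$, and let $n(\omega)$ and $\widetilde n(\omega)$ count the $\omega_i$ and the $\widetilde\omega_i$ below $\omega$. Put
\[
Z:=\{\bU\in\cH:\Phi(\bU,\cdot)=0\text{ on }\cK\},\qquad Z_h:=\{\bU\in\cH_h:\tPhi(\bU,\cdot)=0\text{ on }\cK_h\}.
\]
These spaces do not depend on $\omega$. They are complementary to $\cK$ and $\cK_h$, on which the forms are negative definite by Lemma \ref{lem:T}. The proof of \eqref{eq:c1} shows that the curl part of $\tPhi$ is positive definite on $Z_h$. Hence $n(\omega)$ and $\widetilde n(\omega)$ are the negative indices of inertia of $\Phi|_Z$ and $\tPhi|_{Z_h}$.

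For $\bU=\bU_0+\bU_1\in Z$, decomposed as in Lemma \ref{lem:T}, we have $\Phi^\sharp(\bU,\bU_0)=0$. Therefore
\[
\Phi^\sharp(\bU,\bU)=\Phi^\sharp(\bU_1,\bU_1)-\Phi^\sharp(\bU_0,\bU_0)\ge c\|\bU\|_\omega^2 .
\]
So $\Phi^\sharp$ is an inner product on $Z$. In this inner product, $\cG B^*$ is the adjoint of $B|_Z$, which is compact by \eqref{eq:H1}. Let $\#(t;\cT)$ be the number of eigenvalues of $\cT$ above $t$. It follows that the negative index of $\Phi^\sharp-t^{-1}(B\,\cdot,B\,\cdot)$ on $Z$ equals $\#(t;\cT)$ for all $t>0$. The same argument on $Z_h$ gives $\widetilde n(\omega)=\#(\gamma^{-1};\cT_h)$.

Let $\eta$ be the value of $\eta_2$ at frequency $2\omega_j$. By \eqref{eq:TT} and the min-max principle,
\[
\#(\gamma^{-1}+C\eta;\cT)\le\widetilde n(\omega)\le\#(\gamma^{-1}-C\eta;\cT).
\]
The outer numbers are negative indices on $Z$ of forms $\Phi+\vartheta(B\,\cdot,B\,\cdot)$ with $|\vartheta|\le C\eta$. Since $\|B\bU\|^2\le M(\eps\bU,\bU)$, we conclude that
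\[
n\big(\omega(1-C_1\eta)\big)\le\widetilde n(\omega)\le n\big(\omega(1+C_1\eta)\big).
\]
At $\omega=\omega_j(1+2C_1\eta)$ this gives $\widetilde n(\omega)\ge j$, and at $\omega=\omega_j(1-2C_1\eta)$ it gives $\widetilde n(\omega)\le j-1$. Hence $|\widetilde\omega_j-\omega_j|\le2C_1\eta\,\omega_j$. Doubling $C_0$ yields the statement.
\end{proof}

\section{Examples: Necessity of the Degree $2k-1$}\label{sec:ex}
In this section $k$ and $Q$ are fixed, and constants may depend on them. We take $\D=\mathbb T^3$, an integer $\omega\ge1$, and
\begin{equation}\label{eq:ex}
\mu=\mathrm{Id},\qquad\eps=(1-\imath/\omega)\,\mathrm{Id},\qquad\bE=\sin(\omega x_3)\,\bm e_1,\qquad\bff=(\imath/\omega)\bE .
\end{equation}
Fourier series show that $c\,\omega\le\rho\le C\omega$, as in nontrapping scattering. The norm $\|\bE\|_\omega$ does not depend on $\omega$. All meshes are affine, so $\delta=0$ and $\tau\simeq\omega h$.

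\begin{theorem}[Lower bounds. Main result of Section \ref{sec:ex}]\label{thm:sharp}
Let $Q$ be any rule with $0\le m\le2k-2$. There is $c>0$ such that, for all integers $\omega\ge1$ and $P\ge\omega/c$, there is a uniformly shape-regular and quasi-uniform mesh with $h\simeq P^{-1}$ on which every solution of Problem \ref{prob:disc} satisfies:
\begin{itemize}
\item[(a)] $\|\bE-\tE\|_\omega\ge c\,(\omega h)^{k-1}$ if $\omega(\omega h)^k\ge1$;
\item[(b)] $\|\bE-\tE\|_\omega\ge c\min\{1,\ \omega(\omega h)^{2k-1}\}$ if $m=2k-2$.
\end{itemize}
\end{theorem}
When $1\le\omega(\omega h)^k\le C$, the bound \eqref{eq:CGS} is $O((\omega h)^k)$, so (a) shows that it fails for every such rule. Part (b) shows that the exponent $m+1$ in \eqref{eq:eta} is sharp for $m=2k-2$. The mechanism is Bragg reflection: the quadrature error acts as a medium modulated at half the wavelength.

Put $n:=m+1$, and let $\cE_K$ be the quadrature error on an affine element $K$.

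\begin{lemma}[Two mesh patterns]\label{lem:pat}
There are two affine meshes $\mathcal M_\pm$ of the unit cube, with the same periodic boundary triangulation, for which the numbers $\Delta_\pm:=\sum_{K\in\mathcal M_\pm}\cE_K(x_3^n)$ differ.
\end{lemma}
\begin{proof}
We have $\cE_K(x_3^n)=|K|\,\mathfrak s(z)$, where $z\in\mathbb R^4$ lists the heights of the ordered vertices of $K$. The polynomial $\mathfrak s$ is homogeneous of degree $n$. It is invariant under a common shift of the heights, because $Q$ is exact on $\PP_{n-1}$. It is not zero, because $n$-th powers of affine functions span $\PP_n$.

Take the Kuhn triangulation of the $3\times3\times3$ grid, and an element $K$ in the central subcube. Its heights $z$ can be varied in an open set. Call the resulting mesh $\mathcal M_+$. Let $\mathcal M_-$ arise by splitting $K$ into four tetrahedra at the interior point with barycentric coordinates $t$, this point replacing each vertex in turn. If $\Delta_+=\Delta_-$ for all such choices, then
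\[
\mathfrak s(z)=\sum_it_i\,\mathfrak s(z^{(i)}),
\]
where $z^{(i)}$ is $z$ with $z_i$ replaced by $t\cdot z$. Being polynomial, this identity holds for all $z$ and all $t$ with $\sum_it_i=1$.

Among the maximisers of $|\mathfrak s|$ on $[0,1]^4$, choose $z$ with the fewest coordinates in $\{0,1\}$. By shift invariance and homogeneity, $z_i=0$ and $z_j=1$ for some $i,j$. Taking $t_i=t_j=\frac12$ shows that $z^{(i)}$ is also a maximiser. It has fewer coordinates in $\{0,1\}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step 1: the leading quadrature error.} Divide $\mathbb T^3$ into $P^3$ equal cubes, and mesh each with a scaled copy of $\mathcal M_+$ or $\mathcal M_-$. Consider an element $K$ in the cube with centre $\mathbf x^0$, and put $\theta=\omega x_3^0$ and $\zeta=\omega(x_3-x_3^0)$. Expand
\[
I\bE=\sum_{i\le k}\mathbf p_i,\qquad\omega^{-1}\curl I\bE=\sum_{i<k}\mathbf q_i
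\]
into homogeneous polynomials in $\mathbf x-\mathbf x^0$. By \eqref{eq:sup}, for $i<k$ and uniformly on $K$,
\[
\mathbf p_i=\sin(\theta+\tfrac{i\pi}2)\frac{\zeta^i}{i!}\,\bm e_1+O(\tau^k),\qquad
\mathbf q_i=\cos(\theta+\tfrac{i\pi}2)\frac{\zeta^i}{i!}\,\bm e_2+O(\tau^k).
\]
The top component of a N\'ed\'elec field satisfies $(\mathbf x-\mathbf x^0)\cdot\mathbf p_k=0$. Euler's identity then gives $(k+1)\mathbf p_k=\omega\,\mathbf q_{k-1}\times(\mathbf x-\mathbf x^0)$. Hence $\mathbf p_k=O(\tau^k)$ and
\[
\mathbf p_k\cdot\bm e_1=\frac k{k+1}\sin(\theta+\tfrac{k\pi}2)\frac{\zeta^k}{k!}+O(\tau^{k+1}).
\]
Products $\mathbf p_i\cdot\mathbf p_j$ and $\mathbf q_i\cdot\mathbf q_j$ are integrated exactly if $i+j<n$, and are $O(\tau^{n+1})$ if $i+j>n$. Since $n\le2k-1$, the remainders above also contribute $O(\tau^{n+1})$ when $i+j=n$. Therefore
\[
\Re d(I\bE,I\bE)=\omega^n\sum_Kg(\theta_K)\,\cE_K(x_3^n)+O(\tau^{n+1}),
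\]
where
\[
g(\theta)=\sum_{i+j=n}\frac{a_ia_j\cos(\theta+\frac{i\pi}2)\cos(\theta+\frac{j\pi}2)-b_ib_j\sin(\theta+\frac{i\pi}2)\sin(\theta+\frac{j\pi}2)}{i!\,j!}.
\]
Here $a_i=b_i=1$ for $i<k$, $b_k=k/(k+1)$, and all other $a_i$, $b_i$ vanish. Thus
\[
g(\theta)=g_0+g_1\cos(2\theta+\tfrac{n\pi}2),\qquad g_1=\frac12\sum_{i+j=n}\frac{a_ia_j+b_ib_j}{i!\,j!}>0 .
\]
For $P>4\omega$, summation over the cubes gives $\sum|g(\theta)|\ge\sum g(\theta)\cos(2\theta+\frac{n\pi}2)=g_1P^3/2$.

Consider the mesh that uses $\mathcal M_+$ where $g(\theta)\ge0$ and $\mathcal M_-$ elsewhere, and the mesh with the opposite choice. Their leading terms differ by $(\Delta_+-\Delta_-)\,\omega^n(2\pi/P)^{n+3}\sum|g(\theta)|$. By Lemma \ref{lem:pat}, for small $\tau$ one of these two meshes satisfies
\begin{equation}\label{eq:low}
|\Re d(I\bE,I\bE)|\ge c\,\tau^{m+1}.
\end{equation}
We fix that mesh and write $\mathfrak e:=\|\bE-\tE\|_\omega$. By \eqref{eq:ex}, $\Phi(\bV,\bE)=(\imath/\omega)(\bV,\bE)$ for all $\bV$. Hence
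\begin{equation}\label{eq:weak}
|\Phi(\bE-\tE,\bE)|\le C\omega^{-1}\mathfrak e,\qquad\text{and also}\qquad\Re e_\bff(I\bE)=0 .
\end{equation}

\emph{Step 2: proof of (a).} The discrete equation gives
\[
\Phi(\bE-\tE,\bE)=\Phi(\bE-\tE,\bE-I\bE)+e_\bff(I\bE)-d(I\bE,I\bE)-d(\tE-I\bE,I\bE).
\]
Take real parts and use \eqref{eq:low}, \eqref{eq:weak}, \eqref{eq:c0} and \eqref{eq:c2}. This yields
\[
c\,\tau^{m+1}\le C(\omega^{-1}+\tau^s)\,\mathfrak e+C\tau^{s+k}.
\]
Here $s+k\ge m+2$, and $\omega^{-1}\le C\tau^k\le C\tau^s$ by hypothesis. So $\mathfrak e\ge c\,\tau^{m+1-s}\ge c\,\tau^{k-1}$.

\emph{Step 3: proof of (b).} Let $\bU:=\bE+\gamma\,\cG B^*B(\tE-\bE)$. By \eqref{eq:smooth}, $\sm{\bU-\bE}\le C\mathfrak e$. Since $\Phi^\sharp(\bU,\cdot)=\bF+\gamma(B\tE,B\,\cdot)$, the field $\bU_h$ of Lemma \ref{lem:strang} is exactly $\tE$, and $\Phi^\sharp(\bU-\tE,\bE)=\Phi(\bE-\tE,\bE)$. Apply \eqref{eq:s2} with $\bW=\bE$, and bound $d(I(\bU-\bE),I\bE)$ by \eqref{eq:c3}. With \eqref{eq:low} and \eqref{eq:weak}, we find
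\[
c\,\tau^{2k-1}\le C(\omega^{-1}+\tau^{2k-1})\,\mathfrak e+C\tau^{2k}.
\]
For small $\tau$ this is (b).
\end{proof}

\section{Concluding Remarks}\label{sec:conc}
Theorems \ref{thm:main} and \ref{thm:sharp} show that, among rules exact for constants, degree $2k-1$ is necessary and sufficient for the bound \eqref{eq:CGS} to hold on all shape-regular meshes. The degree suggested in \cite{Monk} and studied in \cite{AJ1} is thus the exact threshold at high frequency. The conditions of \cite{AJ1} on curved elements, which grow with $\mathfrak K$, are not needed.

The loss caused by one degree less is a power of the frequency. For $\rho\simeq\omega$ and a small prescribed error, $O(\omega^{3+3/(2k)})$ unknowns suffice with a rule of degree $2k-1$. On the meshes of Section \ref{sec:ex}, a rule of degree $2k-2$ needs at least $c\,\omega^{3+3/(2k-1)}$ unknowns. For the lowest order these exponents are $9/2$ and $6$.

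Our lower bounds are worst-case statements, on meshes built from the rule and the frequency; particular meshes may behave better. The upper bounds require piecewise analytic data and tetrahedral elements. Geometries with edges and corners, and mass-lumped hexahedral elements, are not covered.

\end{document}
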